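# Resolving Deconstructed Dimensions with Neutrino Oscillations

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Hällgren–Ohlsson–Seidl model of neutrinos in a deconstructed extra dimension for any number $N$ of sites, with three flavors, arbitrary Dirac and active Majorana mass matrices, and matter. Each Kaluza–Klein mass approaches its continuum value as $N^{-2}$, but the largest deviation of the oscillation probability falls only as $N^{-1/2}$, and its mean square as $N^{-3/2}$. We obtain the coefficients to all orders in the couplings, including an energy resolution of order $1/N$ in the mean square. We then prove that no theory with $n$ mass eigenstates, whatever its theory space, reproduces the continuum survival probability with a mean square error below order $n^{-3}$. A non-uniform nearest-neighbor chain attains this rate.

## 1 Introduction

Deconstruction replaces an extra dimension by a finite theory space of four-dimensional fields [1]. If a right-handed neutrino propagates in such a space and the inverse radius lies near the eV scale, its Kaluza–Klein (KK) modes take part in neutrino oscillations. One may then ask how well oscillations can tell a lattice from a continuum.

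Hällgren, Ohlsson, and Seidl [2] raised this question in a model with $N$ sites on a circle. They computed the vacuum survival probability of one flavor in a perturbative expansion, which they found to be limited to $N\lesssim10$–$100$. They proposed the leading frequency as the probe of $N$, mainly for $N\lesssim 10$, since it converges rapidly. For a continuous dimension, the exact spectrum has long been known [3]. Recent three-flavor analyses [4] include matter and singlet mass terms, with closed formulas for simultaneously diagonal flavor matrices. Later work on neutrinos in theory space has concentrated on masses, zero modes, and heavy states [5]. To our knowledge, neither the rate at which the lattice probabilities reach the continuum nor the best rate possible in a finite theory has been determined.

In this paper, we determine both. We first replace the expansion of Ref. [2] by an exact three-flavor solution. It shows that the discretization signal comes from KK levels of order $\sqrt N$ and is parametrically larger than the shift of the leading frequency. We then bound the signal from below in every finite theory, and construct a theory space that attains the order of this bound.

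Several ingredients have precedents. The blurring of revivals by a quartic phase was studied by Berry and Klein in the optical Talbot effect [6]. Fractional convergence rates are familiar for lattice Schrödinger equations with rough data [7]. Improved deconstruction actions were proposed by Hill [8]. Chain representations and bounds on the number of modes are known for quantum baths [9]. The lower bounds there concern correlation functions, whereas ours concerns a probability, in which $n$ states supply of order $n^2$ frequencies.

We define the model in Sec. 2 and solve it in Sec. 3. The discretization signal is calculated in Sec. 4, and general theory spaces are treated in Sec. 5. Section 6 contains our conclusions. The two longer proofs are given in Appendices A and B.

## 2 Latticized neutrinos with three flavors

In this section, we extend the low-energy mass terms of Ref. [2] to three active neutrinos $\nu_\alpha$ and any fixed number of latticized neutrinos, labeled by $i$. We measure masses in units of the inverse radius $1/R$, so that the inverse lattice spacing is $u=N/2\pi$. The mass terms are

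$$
\mathcal L=\tfrac12 m^*_{\alpha\beta}\nu_\alpha\nu_\beta+\sqrt N\,(m_D^*)_{\alpha i}\,\nu_\alpha\nu^i_{R1}
+u\sum_{j=1}^N\nu^i_{Rj}\big(\nu^{ci}_{R,j+1}-\nu^{ci}_{Rj}\big)+{\rm h.c.}\tag{1}
$$

Here $\nu^c_{R,N+1}=T\nu^c_{R1}$, with $T=+1$ for untwisted and $T=-1$ for twisted fields. The complex matrices $m=m^T$ and $m_D\ne0$ are arbitrary, and we put $h=m_Dm_D^\dagger$. Writing $\mathcal L=\frac12\psi^TM^*\psi+{\rm h.c.}$ with $\psi=(\nu,\nu_R,\nu_R^c)$, we have

$$
M=\begin{pmatrix} m&\sqrt N\,m_D\,e^T&0\\ \sqrt N\,e\,m_D^T&0&D\\0&D^T&0\end{pmatrix},\tag{2}
$$

where $e$ is the unit vector of the first site and $D$ is the real hopping matrix.

Neutrinos of energy $E$ evolve in $t=L/(2ER^2)$ with the Hamiltonian $MM^\dagger+v$. The matter term $v=2ER^2V$ is Hermitian and acts only on the active states. For antineutrinos, $M\to M^*$ and $v\to-v^*$. If $S(t)$ is the active block of the evolution operator, the probability for $\nu_\alpha\to\nu_\beta$ is $P=|S_{\beta\alpha}|^2$. By Duhamel's formula, the vacuum block $S^0$ determines $S$ for any density profile:

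$$
S=S^0-i\,S^0*(vS),\qquad (f_1*f_2)(t)=\int_0^tf_1(t-t')f_2(t')\,dt' .\tag{3}
$$

We work on a finite interval $0\le t\le\tau$ and assume that $v$ has bounded variation, which allows density jumps. Constants $C$ and $O(\cdot)$ terms may depend on $m$, $m_D$, $\tau$, and bounds on the size and variation of $v$. They do not depend on $t$ or on the number of sites.

These conventions cover an experiment that scans a window $0<t_1\le t\le t_2$ by varying $E$ at fixed $L$. The function $v$ then obeys uniform bounds and varies continuously in $L^1$ with the energy, so $S$ is continuous in $t$. In vacuum, we also allow $t_1=0$.

## 3 Exact mixing with the Kaluza–Klein modes

In this section, we eliminate the singlets exactly, by the standard Schur complement method.

### 3.1 The active propagator

For constant $v$, let $G(z)=i\int_0^\infty e^{izt}S(t)\,dt$ be the active block of $(MM^\dagger+v-z)^{-1}$, and define

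$$g(z)=N\,e^T(DD^T-z)^{-1}e .$$

The diagonal blocks of $MM^\dagger$ are $mm^\dagger+Nh$, $DD^T+Nm_D^Tm_D^*\,ee^T$, and $D^TD$. The active block couples to the other two through $\sqrt N\,mm_D^*e^T$ and $\sqrt N\,m_De^TD$. The two singlet blocks do not couple to each other.

Since $D(D^TD-z)^{-1}D^T=1+z(DD^T-z)^{-1}$, eliminating $\nu_R^c$ subtracts $(N+zg)h$ from the active block. Eliminating $\nu_R$ subtracts $m\,gh^*(1+gh^*)^{-1}m^\dagger$. Thus

$$
G(z)=\Big[v-z(1+gh)+m(1+gh^*)^{-1}m^\dagger\Big]^{-1}.\tag{4}
$$

This derivation applies to any real $D$ and needs no alignment between $m$ and $h$.

Let $a=0$ for $T=+1$ and $a=\frac12$ for $T=-1$, and define

$$
s_N(x)=\frac{N^2}{\pi^2}\sin^2\frac{\pi x}N,\qquad y_N(x)=\tfrac12s_N'(x)=\frac N{2\pi}\sin\frac{2\pi x}N .\tag{5}
$$

The eigenvectors of $DD^T$ are plane waves, with eigenvalues $s_q=s_N(q)$. The levels are $q=a,a+1,\ldots\le N/2$. Their multiplicity is $d_q=2$, except that $d_0=d_{N/2}=1$. We use

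$$
\frac1{\sin^2A-\sin^2B}=\frac{\cot(A-B)-\cot(A+B)}{\sin2B},\qquad\sum_{k=0}^{N-1}\cot\Big(\theta+\frac{\pi k}N\Big)=N\cot N\theta
$$

to obtain, for both twists and for even and odd $N$,

$$
g_N(z)=\sum_q\frac{d_q}{s_q-z}=-\frac{\pi\cot\pi(x-a)}{y_N(x)},\qquad z=s_N(x).\tag{6}
$$

Equations (3), (4), and (6) solve the model.

The continuum theory, labeled by $N=\infty$, has $s_\infty(x)=x^2$ and $y_\infty(x)=x$. Its vacuum propagator is the limit of those of truncated KK towers, and $-zG_\infty\to1$ as $z\to i\infty$. It therefore has a positive matrix-valued spectral measure on $[0,\infty)$ of total weight one. The Fourier transform of this measure is $S^0_\infty$, and Eq. (3) gives $S_\infty$.

### 3.2 Masses and mixings

Consider one flavor in vacuum, with $h=\xi^2$ and real $m$. Put $f(\mu)=\mu[1+\xi^2g_N(\mu^2)]$. Equation (4) gives $2\mu G(\mu^2)=[m-f(\mu)]^{-1}-[m-f(-\mu)]^{-1}$. Since $f$ maps the upper half-plane into itself, the roots of $f=m$ are real and simple. Partial fractions then yield

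$$
P=\Big|\sum_{f(\mu)=m}\frac{e^{-i\mu^2t}}{f'(\mu)}\Big|^2 .\tag{7}
$$

This replaces the four perturbative formulas of Ref. [2]. To first order in $\xi^2$ and away from resonance, level $q$ has weight $d_q\xi^2(s_q+m^2)/(s_q-m^2)^2$. This agrees with Ref. [2], apart from the term $Nm_D^2$ in the denominators there. That term caused the restriction on $N$, and it has canceled exactly in Eq. (4).

For three flavors in vacuum with $m=0$, we denote the amplitude by $S^D$. It is diagonal in the eigenbasis of $h$. An eigenvalue zero gives the entry 1. An eigenvalue $\xi^2>0$ gives $\mathcal A_N(t)=\sum We^{-i\lambda t}$, where

$$\sum\frac W{\lambda-z}=-\frac1{z(1+\xi^2g_N)} .$$

Between consecutive levels, $g_N$ increases from $-\infty$ to $+\infty$. Hence each $q\le N/2-1$ gives exactly one pole $\lambda_q=s_N(x_q)$, with $q<x_q<q+\frac12$. Its weight is $1/[\lambda_q\xi^2g_N'(\lambda_q)]$. From Eq. (6),

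$$
x_q=q+\frac1\pi\arctan\frac{\pi\xi^2}{y_N(x_q)},\qquad
W_q=\frac{2\xi^2\cos^2(\pi x_q/N)}{y_N(x_q)^2+\pi^2\xi^4+\xi^2\cos(2\pi x_q/N)} .\tag{8}
$$

For finite $N$, one more pole lies above the highest level. For $T=-1$, there is also a massless pole, whose weight $1/(1+\pi^2\xi^2)$ is independent of $N$. For $N=\infty$ and $T=+1$, Eq. (8) is the known result [3].

## 4 Discretization effects in neutrino oscillations

In this section, we compare the lattice with the continuum at equal values of $R$, $T$, $m$, and $m_D$.

### 4.1 The amplitude

The leading dependence on $N$ is carried by a single function, common to all flavors, masses, and density profiles. We prove in Appendix A that

$$
\boxed{\,S_N(t)-S_\infty(t)=2h\,e^{-2iht}\,\Phi_N(t)+O(N^{-3/2}\ln N)\,}\tag{9}
$$

with

$$
\Phi_N(t)=\sum_{0<q\le N/2}\frac{d_q}2\,\frac{e^{-is_qt}}{s_q}-\sum_{q>0}\frac{e^{-iq^2t}}{q^2}.\tag{10}
$$

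We first collect some properties of $\Phi_N$, which do not rely on Eq. (9). Expanding Eq. (6) at $z=0$ gives $\Phi_N(0)=-\pi^2/(6N^2)$ for $T=+1$ and $\Phi_N(0)=0$ for $T=-1$. With $\delta_q=q^2-s_q$, we have

$$
\delta_q=\frac{\pi^2q^4}{3N^2}\Big[1+O\Big(\frac{q^2}{N^2}\Big)\Big],\qquad
\Big|\frac1{s_q}-\frac1{q^2}\Big|\le\frac C{N^2},\qquad
|s_q-s_{q'}|\ge\frac4{\pi^2}(q-q')^2 .\tag{11}
$$

The last bound holds for all $q,q'\in[0,N/2]$. It follows from $\sin^2A-\sin^2B=\sin(A-B)\sin(A+B)$ and $\sin(A+B)\ge|\sin(A-B)|$ for $A,B\in[0,\pi/2]$.

Fix $X\ge1$ and split $\Phi_N=\Phi^<+\Phi^>$ at $q=X\sqrt N$. For large $N$, Eq. (11) gives

$$
\Phi^<=\sum_{0<q\le X\sqrt N}b_q(t)e^{-iq^2t},\qquad b_q=\frac{e^{i\delta_qt}}{s_q}-\frac1{q^2},\qquad |b_q|+|\dot b_q|\le\frac{Cq^2}{N^2}.\tag{12}
$$

Ingham's inequality [10] states that $\int_0^\tau|\sum c_je^{-i\omega_jt}|^2dt\le C\sum|c_j|^2$ if the real frequencies $\omega_j$ are separated by a fixed gap. Applying the triangle inequality and Ingham's inequality to each sum in $\Phi^>$, we find

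$$
\|\Phi^>\|_\infty\le CX^{-1}N^{-1/2},\qquad\|\Phi^>\|_2\le CX^{-3/2}N^{-3/4}.\tag{13}
$$

Next, let $w$ be continuously differentiable. One integration by parts bounds each off-diagonal term of $\int w|\Phi^<|^2$ by $C_XN^{-2}/|q^2-q'^2|$. These terms add up to $O(N^{-2}\ln^2N)$, and the same bound holds for all of $\int w(\Phi^<)^2$. Hence

$$
\int w|\Phi^<|^2=\sum_q\int w|b_q|^2+o(N^{-3/2}),\qquad\int w\,(\Phi^<)^2=o(N^{-3/2}).\tag{14}
$$

Taking $w=1$ gives $\|\Phi^<\|_2^2\le C_XN^{-3/2}$, so Eq. (14) extends to continuous $w$ by uniform approximation. Equations (12)–(14) also give

$$
\|\Phi_N\|_\infty\le CN^{-1/2},\qquad\|\Phi_N\|_2\le CN^{-3/4}.\tag{15}
$$

Equation (9) now implies

$$
P_N-P_\infty=4\,{\rm Re}(F\Phi_N)+O(N^{-1}),\qquad F(t)=(S_\infty)^*_{\beta\alpha}\,\big(he^{-2iht}\big)_{\beta\alpha}.\tag{16}
$$

The function $F$ is continuous and involves only the continuum theory.

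### 4.2 Revival peaks

Define $\gamma(t)=\lim_{k\to\infty}k^{-1}\sum_{0<q\le k}e^{-iq^2t}$. If $t/\pi$ is rational, the summand is periodic and $\gamma$ is a normalized Gauss sum. Otherwise $\gamma=0$, by Weyl's equidistribution theorem. We claim that, for every $t$,

$$
\boxed{\,\lim_{N\to\infty}\sqrt N\,(P_N-P_\infty)=-4\,\Gamma(\tfrac34)\Big(\frac{\pi^2t}3\Big)^{1/4}{\rm Re}\big[e^{-i\pi/8}\gamma(t)F(t)\big]\,}\tag{17}
$$

Indeed, by Eq. (11), uniformly for $q\le X\sqrt N$,

$$
Nb_q=\varphi(q/\sqrt N)+o(1),\qquad\varphi(x)=\frac{e^{i\pi^2tx^4/3}-1}{x^2}.\tag{18}
$$

Since $\varphi$ is smooth on $[0,X]$, summation by parts gives $\sqrt N\Phi^<\to\gamma\int_0^X\varphi\,dx$. Equation (13) allows us to take $X\to\infty$. Equation (17) then follows from Eq. (16) and the case $p=1$ of

$$
\int_0^\infty\frac{1-e^{-\theta x^4}}{x^{1+p}}\,dx=\frac{\Gamma(1-p/4)}p\,\theta^{p/4},\qquad 0<p<4,\quad{\rm Re}\,\theta\ge0.\tag{19}
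$$

The exponent is exact on every window in which $F$ is not identically zero. To see this, take $t=8\pi j/r$, where $r$ is an odd prime not dividing $j$. For either twist, $2q$ runs through all residues modulo $r$. Gauss's formula gives $\gamma=\pm r^{-1/2}$ for $r\equiv1$ and $\gamma=\pm ir^{-1/2}$ for $r\equiv3\pmod4$. Both sets of points are dense, so the limit (17) is nonzero somewhere in the window. Together with Eq. (15), this shows that $\max_t|P_N-P_\infty|$ lies between two positive multiples of $N^{-1/2}$ for large $N$.

As an example, take one weakly coupled flavor with $m=0$, so that $F\simeq\xi^2$. For $T=+1$ and $L/E=4\pi R^2$, we have $t=2\pi$ and $\gamma=1$. The leading term is

$$P_N-P_\infty\simeq-9.7\,\xi^2/\sqrt N .$$

For $N=55$, a value used in Ref. [2], this term is 20% of the mean continuum depletion $2\pi^2\xi^2/3$. The leading frequency is shifted by only 0.1%. The peaks also distinguish the twists: at $t=\pi$, one has $\gamma=0$ for $T=+1$ and $\gamma=e^{-i\pi/4}$ for $T=-1$.

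### 4.3 Finite energy resolution

A spectral $\chi^2$ measures a weighted mean square deviation. Let $\bar P(t)$ be the average of $P(t')$ over a Gaussian with mean $t$ and standard deviation $\sigma t$. Let $w$ be continuous, and let $N\to\infty$ with $N\sigma\to\zeta\in[0,\infty)$. Then

$$
\boxed{\,N^{3/2}\!\int_{t_1}^{t_2}\!w\,(\bar P_N-\bar P_\infty)^2dt\to\frac{16}3\Gamma(\tfrac14)\!\int_{t_1}^{t_2}\!w\,|F|^2\Big[{\rm Re}\Big(\zeta^2t^2+\frac{i\pi^2t}3\Big)^{3/4}\!-(\zeta t)^{3/2}\Big]dt\,}\tag{20}
$$

To derive this, note that the region $|t'-t|>t/2$ has exponentially small weight, so any bounded continuation of $P$ may be used there. When averaging Eq. (16), we may replace $F(t')$ by $F(t)$. By uniform continuity, Minkowski's inequality, and Eq. (15), this costs $o(N^{-3/4})$ in $L^2$. Minkowski's inequality also preserves the bound (13) on the averaged tail.

The average multiplies each $e^{-ist}$ by $e^{-\sigma^2s^2t^2/2}$. The new coefficients $b_q$ and their derivatives are still bounded by $C_X/N$, so Eq. (14) remains valid. In Eq. (18), $\varphi$ acquires the factor $e^{-\zeta^2t^2x^4/2}$. We now use

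$$[4\,{\rm Re}(F\Phi)]^2=8|F|^2|\Phi|^2+8\,{\rm Re}(F^2\Phi^2).$$

By Eq. (14), the second term drops out and the first becomes a Riemann sum. Taking $N\to\infty$ and then $X\to\infty$ gives

$$
8\int_{t_1}^{t_2}dt\,w|F|^2\int_0^\infty dx\,\frac{2-2\cos(\pi^2tx^4/3)}{x^4}\,e^{-\zeta^2t^2x^4}.
$$

Equation (19) with $p=3$ turns this into Eq. (20).

The inner integral is positive for $t>0$ and every finite $\zeta$. A relative resolution of order $1/N$ therefore retains a signal of order $N^{-3/2}$, while the shift of the leading frequency alone gives only $N^{-4}$.

## 5 General theory spaces

In this section, we drop the uniform circle and ask how closely any finite theory can imitate the continuum.

### 5.1 A lower bound

With $n$ mass eigenstates, a vacuum survival probability has the form

$$P(t)=\Big|\sum_{j=1}^nW_je^{-i\lambda_jt}\Big|^2,\qquad W_j\ge0,\quad\sum_jW_j\le1,\quad\lambda_j\in\mathbb R .$$

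A total weight below one allows for additional states that are too heavy to be produced. Let $P_\infty$ be the continuum survival probability of $\nu_\alpha$ in vacuum, for any $m$, $m_D$, and $T$. Let $\Delta_n^2$ be the infimum of $\int_0^\tau(P-P_\infty)^2dt$ over all $W_j$ and $\lambda_j$. We prove in Appendix B that

$$
\boxed{\,\liminf_{n\to\infty}n^3\Delta_n^2\ \ge\ \frac83\int_0^\tau|F|^2dt\,}\tag{21}
$$

Since $F(0)=h_{\alpha\alpha}$, the right-hand side is positive whenever $\nu_\alpha$ couples to the bulk.

The constant $8/3$ cannot be increased. For one flavor with $m=0$, keep the $n$ lightest continuum poles with their weights. By Eq. (A.1) below,

$$P_\infty-P=4\,{\rm Re}\Big(F\sum_{q\ge q_n}q^{-2}e^{-iq^2t}\Big)+O(n^{-2}),\qquad q_n=n+O(1).$$

The argument for Eq. (14) applies, with off-diagonal terms $O(n^{-4}\ln n)$ for differentiable weights. The diagonal sum is $\sum q^{-4}\sim1/(3n^3)$, which gives equality in Eq. (21).

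### 5.2 An optimal chain

The exponent is also attained by a local theory with unitary mixing. We construct an open chain of $n\ge2$ sites, depending only on $n$ and $T$, for which

$$
\int_{t_1}^{t_2}(P_{\rm chain}-P_\infty)^2dt\le Cn^{-3}\tag{22}
$$

in every channel, for any $m$ and $m_D$, in vacuum and in matter.

Retain the levels $q=a,\ldots,a+n-1$, of which $n'$ are nonzero. Assign them the weights

$$
\tilde d_0=1,\qquad\tilde d_q=2(1+\kappa q^2)\quad(q>0),\qquad\kappa=\frac1{n'}\sum_{q\ge a+n}\frac1{q^2}=O(n^{-2}).\tag{23}
$$

Let $\Omega$ be the sum of the weights of the retained levels. Golub–Kahan bidiagonalization [11] gives orthogonal matrices $O_1,O_2$ such that $D=O_1^T{\rm diag}(q)\,O_2$ is bidiagonal, with $O_1e$ any prescribed unit vector. We choose $(O_1e)_q=(\tilde d_q/\Omega)^{1/2}$. Using this $D$ in Eq. (2), with $\sqrt N$ replaced by $\sqrt\Omega$, defines a chain with site masses and nearest-neighbor links. Its propagator is Eq. (4) with $\tilde g=\sum\tilde d_q/(q^2-z)$.

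Put $c_q=\kappa$ for the retained nonzero levels and $c_q=-q^{-2}$ for the omitted ones. Then $\sum c_q=0$ and $\sum c_q^2=O(n^{-3})$, and

$$
\tilde g-g_\infty=2\sum_q\frac{c_qq^2}{q^2-z}=2z\sum_q\frac{c_q}{q^2-z}.
$$

The weights $\tilde d_q$ are uniformly bounded. By Appendix A.2, on a suitable line ${\rm Im}\,z=\Lambda$ the vacuum propagators then differ by at most $C|\tilde g-g_\infty|/|z|$. Plancherel's theorem gives

$$
\int_0^\infty e^{-2\Lambda t}\|S^0_{\rm chain}-S^0_\infty\|^2dt\le C\int_0^\infty e^{-2\Lambda t}\Big|\sum_qc_qe^{-iq^2t}\Big|^2dt\le Cn^{-3}.
$$

The last step is Parseval's identity, since the sum has period $8\pi$.

In matter, Eq. (3) and Gronwall's inequality show that $S_{\rm chain}-S_\infty$ differs from $S^0_{\rm chain}-S^0_\infty$ by at most $C\int_0^\tau\|S^0_{\rm chain}-S^0_\infty\|\,dt=O(n^{-3/2})$, uniformly in $t$. This proves Eq. (22). The chain has $O(n)$ states, so Eq. (21) shows that its exponent is optimal.

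## 6 Summary and Conclusions

We have solved the neutrino sector of Ref. [2] for all $N$, with three flavors and matter, and determined its distance from the continuum. On a uniform circle, the probabilities have revival peaks of height $N^{-1/2}$ and a mean square deviation of order $N^{-3/2}$, with the coefficients (17) and (20). Among all finite theories, the best possible order is $n^{-3}$. To imitate a continuous dimension with root mean square accuracy $\epsilon$, a uniform circle thus needs of order $\epsilon^{-4/3}$ sites, while of order $\epsilon^{-2/3}$ states are necessary and sufficient in general.

These laws are asymptotic, and we have not fitted them to data. Equations (17) and (20) compare theories with equal parameters. Equation (21) allows every parameter of the finite theory to be adjusted, but concerns the unsmeared vacuum probability on a window starting at $L/E=0$. We have taken the link expectation values as given and have not constructed a scalar potential for the non-uniform chain.

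## Appendix A: Estimate of the remainder

We prove Eq. (9) first for $m=v=0$, and then include $m$ and $v$. Throughout, $Q=\sqrt N$ and $N$ is large.

### A.1 Dirac masses

It suffices to treat one eigenvalue $\xi^2>0$ of $h$. The massless pole for $T=-1$ cancels in $\mathcal A_N-\mathcal A_\infty$. Define

$$r_q^N=W_qe^{-i\lambda_qt}-\frac{2\xi^2}{s_q}e^{-i(s_q+2\xi^2)t},$$

omitting the second term for $q=0$.

*Middle levels, $Q<q\le N/2-Q$.* Put $y=y_N(q)\ge\frac2\pi\min(q,N/2-q)$. Since $|y_N'|\le1$, Eq. (8) gives $x_q-q=\xi^2/y+O(y^{-3})$. Using also $y_N(x)^2=s_N(x)\cos^2(\pi x/N)$, we obtain

$$
\lambda_q=s_q+2\xi^2+O(y^{-2}),\qquad W_q=\frac{2\xi^2}{s_q}\big[1+O(y^{-2})\big].\tag{A.1}
$$

Thus $r_q^N=O(q^{-2}y^{-2})$, and these terms add up to $O(N^{-3/2})$. The same expansion gives $r^\infty_q=O((q+1)^{-4})$, so $\sum_{q>Q}|r_q^\infty|=O(N^{-3/2})$.

*Low levels, $q\le Q$.* Here $1/y_N(x)-1/x=O(x/N^2)$, while $x-\pi^{-1}\arctan(\pi\xi^2/x)$ has derivative at least one. Hence $x_q^N-x_q^\infty=O((q+1)/N^2)$. Moreover, $x_q^N-q=O(1/(q+1))$, and $x^2-s_N(x)$ has derivative $O(x^3/N^2)$. Equation (8) therefore gives

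$$
W_q^N-W_q^\infty=O(N^{-2}),\qquad\lambda_q^N-\lambda_q^\infty=-\delta_q+O\big((q+1)^2/N^2\big).
$$

With $W_q=O((q+1)^{-2})$ and Eq. (11), it follows that

$$r_q^N=e^{i\delta_qt}r_q^\infty+O(N^{-2})=r_q^\infty+O(N^{-2}).$$

These differences also add up to $O(N^{-3/2})$.

*High levels, $q>N/2-Q$.* Their lattice terms in $\Phi_N$ are $O(Q/N^2)$ in total. We have thus shown that

$$\mathcal A_N-\mathcal A_\infty=2\xi^2e^{-2i\xi^2t}\Phi_N+\sum_{\rm rest}We^{-i\lambda t}+O(N^{-3/2}),$$

where the sum contains the remaining lattice poles. At $t=0$ the left-hand side vanishes and $\Phi_N(0)=O(N^{-2})$, so $\sum_{\rm rest}W=O(N^{-3/2})$. The weights are positive, so this bounds the sum for all $t$. This proves Eq. (9) for $S^D$.

### A.2 Majorana masses

Let ${\rm Im}\,z=\Lambda\ge1$, and let $s_{q_0}$ be the level closest to ${\rm Re}\,z$. By Eq. (11), $|s_q-z|\ge\max\{\Lambda,2(q-q_0)^2/\pi^2\}$. Summation gives $|g_N|\le C/\sqrt\Lambda$, uniformly in $N\le\infty$. The same bound holds for $\tilde g$. We fix $\Lambda\ge8\|m\|^2$ so large that all these functions obey $|g|\le1/(4\|h\|)$.

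Regard Eq. (4), with $v=0$, as an analytic function of the number $g$, and let $G^D$ be its value at $m=0$. For $|g|\le1/(2\|h\|)$, a Neumann series gives

$$
\|G\|\le\frac4{|z|},\qquad\|G-G^D\|\le\frac{16\|m\|^2}{|z|^2}.\tag{A.2}
$$

By Cauchy's estimate, on the disk of half this radius $G$ and $G-G^D$ are Lipschitz in $g$, with constants $C/|z|$ and $C/|z|^2$. Laplace inversion gives the absolutely convergent integral

$$
S^0-S^D=\frac1{2\pi i}\int_{{\rm Im}\,z=\Lambda}e^{-izt}(G-G^D)\,dz .\tag{A.3}
$$

Including $m$ therefore changes $S_N-S_\infty$ by at most $C\int|g_N-g_\infty|\,|z|^{-2}|dz|$. To estimate this, write

$$
g_N-g_\infty=2\Phi_N(0)+z\Big[\sum_{0<q\le N/2}\frac{d_q}{s_q(s_q-z)}-\sum_{q>0}\frac2{q^2(q^2-z)}\Big].
$$

For $s\ge0$, we have

$$
\int\frac{|dz|}{|z||s-z|}\le\frac{C\ln(2+s)}{1+s},\qquad\int\frac{|dz|}{|z||s-z|^2}\le\frac C{1+s}.
$$

Each term with $q>Q$ thus contributes $O(q^{-4}\ln q)$. For $q\le Q$, $\delta_q$ is bounded, and the two terms in the bracket differ by at most

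$$CN^{-2}\big(|q^2-z|^{-1}+q^2|q^2-z|^{-2}\big).$$

Each such level contributes $O(N^{-2})$, as does $\Phi_N(0)$. The total is $O(N^{-3/2}\ln N)$, which proves Eq. (9) in vacuum.

### A.3 Matter

We use the following property of a function $f$:

$$
\Big|\int_If(t)e^{i\omega t}dt\Big|\le\frac C{1+|\omega|}\quad\text{for all intervals }I\subset[0,\tau]\text{ and all real }\omega.\tag{A.4}
$$

It is preserved by reflection. By integration by parts, it is also preserved under multiplication by a function of bounded variation. It implies

$$\int_If\,\Phi_N\,dt=O(N^{-3/2}),\tag{A.5}$$

because each $q\le Q$ contributes $O(N^{-2})$ by Eq. (12), and each $q>Q$ contributes $O(q^{-4})$.

The amplitude $\mathcal A_\infty$ has property (A.4). For $|\omega|\ge1$, the poles with $\lambda\le|\omega|/2$ contribute at most $4/|\omega|$. The others have $W_q\le4\xi^2/|\omega|$, and $\sum_q\min(\tau,2/|\omega-\lambda_q|)\le C$ because $|\lambda_q-\lambda_{q'}|\ge(q-q')^2/4$.

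Equation (A.3) adds at most $C\int|z|^{-2}|\omega-z|^{-1}|dz|\le C/(1+|\omega|)$, so $S_\infty^0$ has the property. So does $S_\infty$, by interchanging the integrations in Eq. (3), since $vS_\infty$ is bounded.

Now put $K=2he^{-2iht}\Phi_N$ and $Y=S_N-S_\infty-K$. Subtracting the two versions of Eq. (3) and using the vacuum result gives

$$
Y=-iK*(vS_\infty)-iS^0_\infty*(vK)-iK*(vK)-iS_N^0*(vY)+O(N^{-3/2}\ln N).
$$

The first two terms are $O(N^{-3/2})$ by Eq. (A.5). The third is at most $C\|\Phi_N\|_2^2=O(N^{-3/2})$. Since $\|S_N^0\|\le1$, Gronwall's inequality completes the proof of Eq. (9).

## Appendix B: Proof of the lower bound

We write $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and fix a smooth complex function $\chi$ with compact support in $(0,\tau)$. The idea is that $P_\infty$ has a spectral line near each $q^2$, and that $n$ states can reproduce at most $n$ of these lines.

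### B.1 The continuum lines

Write $A(t)=(S^0_\infty)_{\alpha\alpha}=\int e^{-i\lambda t}d\rho_\infty(\lambda)$. Equation (A.2) gives

$$\rho_\infty([x,x+1])\le C\,{\rm Im}\,G_{\alpha\alpha}(x+i\Lambda)\le C/(1+|x|).$$

Hence $|\widehat{kA}(\omega)|\le C/(1+|\omega|)$ whenever $|\hat k(\omega)|\le C/(1+\omega^2)$. Since $\rho_\infty$ is supported on $[0,\infty)$, we have for $\omega\ge0$

$$
\widehat{kP_\infty}(\omega)=\int\widehat{kA}(\omega+\lambda)\,d\rho_\infty(\lambda)=O\big((1+|\omega|)^{-1}\big).\tag{B.1}
$$

For real $k$, the bound extends to $\omega<0$ by conjugation.

Next, Laplace inversion gives

$$
\widehat{\chi A}(q^2+\lambda)=\frac1{2\pi i}\int_{{\rm Im}\,z=\Lambda}G_{\alpha\alpha}(q^2+z)\,\hat\chi(\lambda-z)\,dz .
$$

As the level $q\to\infty$, Eq. (6) gives $g_\infty(q^2+z)\to-2/z$, and so

$$q^2G(q^2+z)\to-1+2h(2h-z)^{-1}.$$

The left-hand side is bounded by $4(1+|z|/\Lambda)$, and $\hat\chi$ decays rapidly along the line, so we may pass to the limit under the integral. The constant term does not contribute, since $\chi(0)=0$. The other term is the Laplace transform of $2he^{-2iht}$, in the convention used for $G$. Dominated convergence in Eq. (B.1) now yields

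$$
q^2\,\widehat{\chi P_\infty}(q^2)\to2\int\chi F\,dt .\tag{B.2}
$$

### B.2 The spectrum of an approximating theory

It suffices to consider a sequence of theories with $n\to\infty$ and $\|P-P_\infty\|_2\le Cn^{-3/2}$. Both probabilities are even in $t$, so this bound holds on $(-\tau,\tau)$. Let $\rho$ be the measure with weights $W_j$ at the points $\lambda_j$.

Given $0<\eta<\frac12$, choose $t_0\le\tau$ so small that the mean of $P_\infty$ on $[0,t_0]$ exceeds $1-\eta/2$. For large $n$, the same is true of $P$:

$$
\iint\frac{\sin t_0(\lambda-\lambda')}{t_0(\lambda-\lambda')}\,d\rho\,d\rho>1-\frac\eta2 .
$$

The integrand is at most 1, and at most $\frac12$ for $|\lambda-\lambda'|>2/t_0$. The pairs with $|\lambda-\lambda'|\le2/t_0$ thus have weight at least $1-\eta$, and so does some interval of length $4/t_0$.

We shift all $\lambda_j$ by a common amount, which does not change $P$, to center the interval for $\eta=\frac14$ at zero. Any two intervals of weight above $\frac12$ intersect. Hence for each $\eta$ there is a number $B_\eta$, independent of $n$, with

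$$\rho([-B_\eta,B_\eta])\ge1-\eta\quad\text{for large }n.\tag{B.3}$$

Take $k(t)=\max(0,1-|t|/t_*)$, so that $\hat k\ge0$. Choose $t_*\le\min(1,\tau)$ small enough that $\hat k\ge c>0$ for $|\omega|\le B_{1/4}+1$. For integer $j$, positivity gives

$$\widehat{kP}(j)=\iint\hat k(j-\lambda+\lambda')\,d\rho\,d\rho\ge\tfrac34c\,\rho([j,j+1)).$$

Using Eq. (B.1) for $kP_\infty$ and Bessel's inequality for $k(P-P_\infty)$, we obtain

$$
\rho([j,j+1))\le\frac C{1+|j|}+e_j,\qquad e_j\ge0,\quad\sum_je_j^2\le Cn^{-3}.\tag{B.4}
$$

### B.3 The missing lines

Fix $\epsilon>0$. Let $J$ consist of the levels $q\ge\epsilon n$ for which no $|\lambda_j|$ lies in $(q^2-q/2,\,q^2+q/2)$. These intervals are disjoint, so at most $n$ levels above $\epsilon n$ are excluded. Therefore

$$\sum_{q\in J}q^{-4}\ge\frac{1+o(1)}{3(1+\epsilon)^3n^3}.\tag{B.5}$$

For $q\in J$, consider

$$\widehat{\chi P}(q^2)=\iint\hat\chi(q^2-\lambda+\lambda')\,d\rho(\lambda)\,d\rho(\lambda').$$

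The pairs with $|q^2-\lambda+\lambda'|>q/4$ contribute $O(q^{-3})$, by the rapid decay of $\hat\chi$. For large $n$, we have $q/4>B_\eta$. The definition of $J$ then forces both $|\lambda|$ and $|\lambda'|$ to exceed $B_\eta$ in every other pair. At least one of them is also $\ge q^2/3$.

Suppose that $|\lambda|\ge q^2/3$; the other case is symmetric. Fix $\lambda'$ and divide the $\lambda$ integral into unit intervals starting at $j=\lfloor q^2+\lambda'\rfloor+l$, with $l\in\mathbb Z$. By Eq. (B.4), this integral is at most

$$C\sum_l\frac{q^{-2}+e_{\lfloor q^2+\lambda'\rfloor+l}}{1+l^2}.$$

For fixed $l$ and $\lambda'$, different $q$ give different indices. The $\ell^2(J)$ norm of this expression is therefore at most $C_\epsilon n^{-3/2}$, with $C_\epsilon$ independent of $\lambda'$ and $\eta$. By Eq. (B.3) and Minkowski's inequality, integration over $|\lambda'|>B_\eta$ supplies a factor $\eta$. Since $\eta$ is arbitrary,

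$$\sum_{q\in J}\big|\widehat{\chi P}(q^2)\big|^2=o(n^{-3}).\tag{B.6}$$

Finally, consider the functions $\chi e^{iq^2t}$ with $q\in J$, together with their conjugates. Their frequencies are separated by at least $\epsilon n$, and the Fourier transforms of $|\chi|^2$ and $\chi^2$ decay rapidly. The off-diagonal row sums of their Gram matrix thus tend uniformly to zero, and its norm tends to $\|\chi\|_2^2$. Bessel's inequality for the real function $P_\infty-P$ gives

$$
\big(\|\chi\|_2^2+o(1)\big)\int_0^\tau(P-P_\infty)^2dt\ge2\sum_{q\in J}\big|\widehat{\chi P_\infty}(q^2)-\widehat{\chi P}(q^2)\big|^2 .
$$

Inserting Eqs. (B.2), (B.5), and (B.6), we find

$$
\liminf_{n\to\infty}n^3\int_0^\tau(P-P_\infty)^2dt\ge\frac8{3(1+\epsilon)^3}\,\frac{|\int\chi F\,dt|^2}{\|\chi\|_2^2}.
$$

If $F$ vanishes identically, there is nothing to prove. Otherwise, letting $\epsilon\to0$ and $\chi\to F^*$ in $L^2(0,\tau)$ proves Eq. (21).
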